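# Event Horizons and Trapped Surfaces of Dynamical Rotating Black Holes from the Double Copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate trapped surfaces and event horizons in Kerr-Schild spacetimes using flat-space single- and zeroth-copy data, allowing twist and arbitrary time dependence. The expansion of any spacelike surface is a flat-space force density that includes the single-copy Lorentz force. The event horizon is the largest subsolution of a flat-space Hamilton-Jacobi equation, whenever a subsolution exists. If the single-copy electric field exceeds an explicit threshold, we also obtain an exponentially convergent construction of the horizon, an error bound for any trial surface, and an exponential bound on the influence of the future. We apply these results to Myers-Perry black holes and their accreting versions.

## 1 Introduction

The classical double copy builds exact gravitational solutions out of fields on flat spacetime. In its Kerr-Schild form [1], a metric is assembled from an Abelian gauge field, the single copy, and a scalar, the zeroth copy. A point charge produces the Schwarzschild black hole. The construction is local and the flat-space fields are unremarkable at the Schwarzschild radius, so one may ask how they encode the horizon.

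Chawla and Keeler [2] gave a quasi-local answer. For surfaces normal to the Kerr-Schild vector, they expressed the null expansions through flat-space quantities, which yields a test for trapping horizons. He and Huang applied the test to non-rotating cosmological horizons, including one with a curved background [3]. Easson and Manton applied it to the Bardeen black hole [4]. For static spherical solutions, Alkac has related the Smarr formula to the single-copy Gauss law [5].

The test has three limitations. It needs surfaces normal to the Kerr-Schild vector, and we will see that no rotating Myers-Perry black hole has any. It checks a guessed hypersurface but does not construct one. Finally, it addresses trapping horizons, which differ from the event horizon in a dynamical spacetime.

We remove all three. Result 1 gives the expansions of every spacelike surface and contains the formula of [2] as a special case. Result 2 constructs the event horizon, without symmetry, smallness or energy conditions, and without assuming that the black hole settles down. Result 3 makes the construction quantitative.

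Several ingredients come from other subjects. Numerical relativists find event horizons by evolving null surfaces backward, and observe exponential convergence [6, 7]. Chen and Klainerman [8] and Hintz [9] proved smoothness of the event horizon in spacetimes that decay to subextremal Kerr. Their metrics need not be Kerr-Schild and their regularity is better than ours, but we need no decay. Our variational problem is of Herglotz type, for which solution semigroups are well developed [10, 11]; Herglotz's principle was applied to light rays in [12]. Our electric-field inequality is a version of the red-shift positivity of Dafermos and Rodnianski [13].

Section 2 reviews the double copy and the two notions of horizon. Section 3 develops the general results, section 4 treats Schwarzschild and Myers-Perry black holes and their time-dependent deformations, and section 5 discusses the outcome. The proofs of the general results are in the appendices.

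## 2 Review

### 2.1 Classical double copy

We work in dimension $D\ge4$ with mostly plus signature and

$$
g_{\mu\nu}=\eta_{\mu\nu}+\Phi k_\mu k_\nu,\qquad g^{\mu\nu}=\eta^{\mu\nu}-\Phi k^\mu k^\nu . \tag{2.1}
$$

The vector $k$ is future-directed, null and affinely geodesic for both metrics. A dot between vectors denotes contraction with $\eta$, and $t$ is an inertial time. The zeroth copy $\Phi$ is smooth, and we assume $\Phi\ge0$. Every $g$-causal curve is then $\eta$-causal.

The single copy is $A=\Phi k$, with field strength $F=dA$. It satisfies

$$
k^\mu F_{\mu\nu}=E\,k_\nu,\qquad E=k\cdot\partial\Phi , \tag{2.2}
$$

so $E$ is the electric field along the rays. We use no field equations, so sourced single copies are included.

### 2.2 Local and global definitions of horizons

Let $\mathcal S$ be spacelike with induced metric $h$. Its expansion along a normal $Z$ is $\theta^{(Z)}=\mathcal L_Z\ln\sqrt{\det h}$. In codimension two, $\mathcal S$ is trapped if both future null expansions are negative, and marginal if the outgoing one vanishes.

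Suppose $k$ is one null normal, and let $l^{(0)}$ be the other flat null normal, with $k\cdot l^{(0)}=-1$. The result of [2] is

$$
\theta^{(k)}=\mathring\theta^{(k)},\qquad \theta^{(l)}=\mathring\theta^{(l^{(0)})}+\frac{\Phi}{2}\,\mathring\theta^{(k)}, \tag{2.3}
$$

where a ring marks a flat-space quantity.

The event horizon is instead the boundary of the past of the asymptotic region. We need the following standard facts [14, 15]. For a closed set $C$, the boundary of the chronological past $I^-(C)$ is an achronal, locally Lipschitz hypersurface. Each of its points outside $C$ starts a future-directed null geodesic in the boundary, called a generator, which either ends on $C$ or is future inextendible.

## 3 Finding horizons in a general Kerr-Schild spacetime

### 3.1 The geometry of arbitrary surfaces

Let $x^\mu(\xi^a)$ be the inertial coordinates of a $g$-spacelike submanifold $\mathcal S$. Define

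$$
k_a=k\cdot\partial_ax,\qquad h_{ab}=\mathring h_{ab}+\Phi k_ak_b,\qquad j^a=h^{ab}k_b,\qquad j^\mu=j^a\partial_ax^\mu ,
$$

and let $\mathcal D$ be the connection of $h$.

**Result 1.** *For every $g$-normal vector $Z$, we have $\theta^{(Z)}=\mathcal K_\mu Z^\mu$, where*

$$
\mathcal K_\mu=-\eta_{\mu\nu}\mathcal D^2x^\nu+F_{\mu\nu}j^\nu-A_\mu\,\mathcal D_aj^a-\tfrac12\,j^ak_a\,\partial_\mu\Phi . \tag{3.1}
$$

The first two terms are a membrane tension and the Lorentz force on a surface current $j$. The third accounts for the non-conservation of $j$, and the last is a force from the zeroth copy.

For a codimension-two surface that is also $\eta$-spacelike, all reference to $h$ can be removed. Let $l^{(0)},n^{(0)}$ be its future flat null normals, with $l^{(0)}\cdot n^{(0)}=-1$. Let $w$ be the flat tangential projection of $k$, and set

$$
W=\sqrt{1+\Phi w^2},\qquad \alpha=-k\cdot l^{(0)},\qquad c=\frac{2\alpha^2\Phi}{(1+W)^2},\qquad L=l^{(0)}+c\,n^{(0)} .
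$$

Then $l_\mu=(l^{(0)}_\mu-c\,n^{(0)}_\mu)/W$ is a $g$-null normal, and

$$
\theta^{(l)}=\mathring\theta^{(l^{(0)})}+c\,\mathring\theta^{(n^{(0)})}
+\frac{F_{\mu\nu}L^\mu w^\nu-\Phi\,\mathring K_{ab}w^aw^b-\frac12w^2\,L\cdot\partial\Phi}{W^2}
+\frac{2\alpha\Phi}{1+W}\,\mathring{\mathcal D}_a\!\left(\frac{w^a}{W}\right), \tag{3.2}
$$

with $\mathring K_{ab}=-L\cdot\partial_a\partial_bx$. Exchanging $l^{(0)}$ and $n^{(0)}$ gives the other expansion. If $n^{(0)}=k$, then $w=0$ and $c=\Phi/2$, and we recover (2.3). Appendix A derives both formulas.

### 3.2 The dynamics of hypersurfaces

To reach the event horizon, we use the rays of $k$ as coordinates. Consider an open region $\mathcal M=(r_0,\infty)\times N$ of flat spacetime given by $x=X(y)-r\,k(y)$. The point $y\in N$ labels a ray, and $k=-\partial_r$ is ingoing. Then

$$
\eta=2\sigma\,dr+\gamma_r,\qquad \sigma=-k\cdot dX,\qquad \gamma_r=(dX-r\,dk)^2,\qquad A=-\Phi\sigma . \tag{3.3}
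$$

The rays may shear and twist.

A *path* is a piecewise $C^1$ curve $y(s)$ in $N$ with $\sigma(\dot y)=1$. A *lift* of a path is a solution of

$$
\dot r=\Lambda(r,y,\dot y),\qquad \Lambda(r,y,Y)=-\tfrac12\left[\gamma_r(Y,Y)+\Phi(r,y)\right]. \tag{3.4}
$$

Lifts are $g$-null curves, and future timelike curves obey $\dot r<\Lambda$. The radius behaves as an action: its change along a lift is a kinetic term plus the Wilson line $\frac12\int A$.

A hypersurface transverse to $k$ is locally a graph $r=U(y)$. Its normal $H=dr-dU$ has $k\cdot H=-1$, as in [2]. We assign to it the *critical zeroth copy*

$$
\Phi_U=H\cdot H , \tag{3.5}
$$

which does not depend on $\Phi$. On the graph, $g^{\mu\nu}H_\mu H_\nu=\Phi_U-\Phi$. For the level sets of $r$ we write $\Phi_c=dr\cdot dr$.

Let $Y_U$ be the projection to $N$ of the flat null vector $l^{(0)}=H+\frac12\Phi_Uk$. For every $Y$ with $\sigma(Y)=1$,

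$$
\Lambda(U,y,Y)-dU(Y)\le\tfrac12(\Phi_U-\Phi),\qquad\text{with equality for }Y=Y_U. \tag{3.6}
$$

To see this, note that $\dot x=(\Lambda,Y)$ has $k\cdot\dot x=-1$ and $\dot x\cdot\dot x=-\Phi$. The vector $\dot x-l^{(0)}$ is orthogonal to $k$, so its norm $\Phi_U-\Phi-2H\cdot\dot x$ is non-negative. The norm vanishes when that vector is parallel to $k$.

### 3.3 The double copy relation for the event horizon

Call a region $r'\le r\le r''$ with $r'>r_0$ a *slab*. We make two assumptions.

- **(A1)** The part of a slab between two values of $t$ is compact. For each slab there are positive constants $B,B'$ such that future $\eta$-causal curves in it obey $\Delta t\le B\int\sigma+B'$.
- **(A2)** There are $r_2$ and $\epsilon>0$ such that $\Phi\le\Phi_c-\epsilon$ for $r\ge r_2$.

Assumption (A1) concerns only the congruence. It holds whenever $k$ and $r$ are time independent and $N$ is compact modulo time translations. Indeed, $\lambda\sigma-dr$ has flat norm $\Phi_c-2\lambda$ and is positive on $k$. For large $\lambda$, a multiple of it therefore bounds $dt$ on future causal vectors in the slab.

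Assumption (A2) lets every point with $r\ge r_2$ signal to arbitrarily large $r$, as appendix B shows. We define the exterior $\mathcal E=I^-(\{r\ge r_2\})$, the black hole $\mathcal B=\mathcal M\setminus\mathcal E$, and the event horizon $\partial\mathcal E$. None of these depends on the choice of $r_2$.

A *barrier* is a bounded, locally Lipschitz function $U>r_0$ on $N$ with $\Phi\ge\Phi_U$ almost everywhere on its graph.

**Result 2.** *Assume (A1) and (A2), and define*

$$
R(y)=\inf\{\,r\in(r_0,r_2]:\ \text{some lift starting at }(r,y)\text{ reaches }r_2\,\}. \tag{3.7}
$$

*(a) The black hole is $\mathcal B=\{r\le R(y)\}$. Increasing $\Phi$ cannot decrease $R$.*

*(b) Every barrier satisfies $U\le R$.*

*(c) A barrier exists if and only if $R$ is locally bounded away from $r_0$. In that case $R$ is the largest barrier, its graph is the event horizon, and wherever it is differentiable*

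$$
\Phi(R(y),y)=\Phi_R(y). \tag{3.8}
$$

Thus hypersurfaces bound the horizon from inside, worldlines bound it from outside, and the two bounds meet. In case (c) the horizon is homeomorphic to $N$.

### 3.4 Convergence and error bounds

Suppose the constant $r_1<r_2$ is a barrier. Choose a smooth function $u(r)$ with $u'>0$, and put $\mu=-u''/u'$. The threshold

$$
C_\mu(r,y)=\sup_{\sigma(Y)=1}(\partial_r\gamma_r-\mu\gamma_r)(Y,Y)
$$

depends only on the congruence and $\mu$. We now require, for some constant $\kappa>0$,

$$
E+\mu\Phi\ \ge\ C_\mu+2\kappa\qquad\text{for }r_1\le r\le r_2 . \tag{3.9}
$$

This is a pointwise linear inequality on the single and zeroth copies.

For functions $N\to[r_1,r_2]$, let $d(U,\tilde U)=\sup|u(U)-u(\tilde U)|$. Define $(\mathsf T_sU)(y)$ as the infimum of those $r\in[r_1,r_2]$ for which some lift from $(r,y)$ either reaches $r_2$ by parameter $s$, or lies strictly above the graph of $U$ at parameter $s$. By (A1), this uses the fields only up to time $t(r_1,y)+Bs+B'$.

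**Result 3.** *Assume (A1), (A2) and (3.9), with $r_1$ a barrier.*

*(a) For every function $U:N\to[r_1,r_2]$,*

$$
d(\mathsf T_sU,R)\le e^{-\kappa s}\,d(U,R). \tag{3.10}
$$

*(b) For every such $U$ of class $C^1$,*

$$
d(U,R)\le\frac1{2\kappa}\sup_N\,u'(U)\,|\Phi-\Phi_U| . \tag{3.11}
$$

*In particular, any $C^1$ solution of (3.8) in the slab is the event horizon.*

*(c) Let $\tilde\Phi\ge0$ be another zeroth copy on the same congruence, with $r_1$ a barrier and (A2) valid for the same $r_2$. It need not satisfy (3.9). Then*

$$
|u(\tilde R(y))-u(R(y))|\le\frac12\sup\int e^{-\kappa s}\,u'\,\big|(\tilde A-A)_\mu\dot x^\mu\big|\,ds , \tag{3.12}
$$

*where the supremum is over future $\eta$-causal curves in the slab that start on the ray $y$ and have $\sigma(\dot y)=1$.*

Suppose the two single copies agree in the slab until time $t(r_1,y)+T$, with $T>B'$. By (A1), the right side of (3.12) is then at most

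$$
\frac{1}{2\kappa}\,e^{-\kappa(T-B')/B}\,\sup u'|\tilde\Phi-\Phi| .
$$

The event horizon is therefore determined by a finite time interval of single-copy data, up to an exponentially small error.

## 4 Examples

### 4.1 Schwarzschild black hole and its deformations

For radial rays, let $v=t+r$, and let $\vec\omega\in S^{D-2}$ be the direction. Then $\sigma=dv$ and $\gamma_r=-dv^2+r^2d\vec\omega^2$, so $\Phi_c=1$. Take $\Phi=2m(v,\vec\omega)/r^{D-3}$ with $0<M_1\le m\le M_2$. Equation (3.8) reads

$$
\frac{2m}{R^{D-3}}=1-2\partial_vR+\frac{|\nabla_{\vec\omega} R|^2}{R^2}.
$$

The constant $r_1=(2M_1)^{1/(D-3)}$ is a barrier, and (A2) holds whenever $r_2^{D-3}>2M_2$. Result 2 applies to every such $m$, and gives the Schwarzschild radius when $m$ is constant.

With $u=-1/r$ we have $\mu=C_\mu=2/r$, and (3.9) becomes $(D-1)\Phi-2\ge2\kappa r$. Hence Result 3 applies whenever

$$
M_2<\tfrac{D-1}{2}\,M_1 .
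$$

There is no restriction on how fast $m$ varies in time or angle.

### 4.2 Myers-Perry black holes

Let $\mathbf a$ be an antisymmetric $(D-1)\times(D-1)$ matrix with spin parameters $a_i$. The Myers-Perry congruence [16] is $t=v-r$, $\vec x=(r+\mathbf a)\vec\omega$, with $r>0$. It satisfies (A1), and

$$
\sigma=dv+\vec\omega\cdot\mathbf a\,d\vec\omega,\qquad \gamma_r=-dv^2+r^2d\vec\omega^2+|\mathbf a\,d\vec\omega|^2 . \tag{4.1}
$$

Differentiating $\vec x\cdot(r^2-\mathbf a^2)^{-1}\vec x=1$ gives

$$
\vec\nabla r=\Phi_c\,r(r-\mathbf a)^{-1}\vec\omega,\qquad \Phi_c=\frac1{1-\beta},\qquad \beta=\sum_i\frac{a_i^2\,\omega_i^2}{r^2+a_i^2},
$$

where $\omega_i$ is the length of the projection of $\vec\omega$ on the $i$-th spin plane. We write the zeroth copy as

$$
\Phi=\frac{2m}{V}\,\Phi_c,\qquad V(r)=\frac{\det(r+\mathbf a)}{r^2},\qquad q=1-\frac{2m}{V}. \tag{4.2}
$$

The vacuum solution has $m=M$ constant.

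**The event horizon.** We have $\Phi_c-\Phi=q\,\Phi_c$. For $m=M$, the largest root $r_+$ of $V=2M$ is a barrier, and (A2) holds for every $r_2>r_+$. Result 2 gives $R=r_+$, including at extremality.

**Why (2.3) is insufficient.** Suppose a spacelike $(D-2)$-surface is normal to $k$, so that $\sigma$ vanishes on it. A tangent vector with $d\vec\omega=0$ would then have $dv=0$ and be parallel to $k$. The surface therefore projects locally diffeomorphically to the sphere, and $d\sigma=0$ on an open subset of the sphere.

But $d\sigma$ is, up to a factor, the restriction of the two-form $\mathbf a$ to $\vec\omega^\perp$. For $\mathbf a\neq0$ it vanishes only if $\mathbf a$ has rank two and $\vec\omega$ lies in its plane. Such $\vec\omega$ do not fill an open set. So the surfaces assumed in [2] do not exist when the black hole rotates.

One can still evaluate (2.3) formally, by tracing over the planes orthogonal to $k$ and $H$. On a null hypersurface this is the true expansion, which explains why [2] finds the correct radius.

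On other hypersurfaces it can give false positives. Take $D$ odd, all spins equal and nonzero, and a graph $r=U(v)$. By homogeneity, the formal expansion depends only on $U,U',U''$. It is affine in $U''$ with coefficient $-h^{\mu\nu}\partial_\mu v\,\partial_\nu v$. This is nonzero because $dv$ is not a combination of $\sigma$ and $H$. Hence the formal expansion vanishes on local solutions through every radius. That includes radii outside the ergoregion, where the timelike Killing vector forbids closed marginally trapped surfaces [17].

**Trapped surfaces.** Result 1 applies to the ellipsoids of constant $v$ and $r$. We allow $m=M(v)$. Here $w=\mathbf a(r^2-\mathbf a^2)^{-1}\vec x$ and $w^2=\beta$. Relative to the unit sphere,

$$
\det\mathring h=r^2V^2(1-\beta),\qquad \det h=W^2\det\mathring h=r^2V^2(1-\beta q).
$$

For any graph $r=U(v)$,

$$
\Phi_U-\Phi=\Phi_c\,(q-2U'+\beta U'^2). \tag{4.3}
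$$

The outgoing null normal of an ellipsoid is therefore proportional to $dr-G\,dv$, with

$$
G=\frac{q}{1+\sqrt{1-\beta q}} . \tag{4.4}
$$

On each ellipsoid, $w$ is a rigid rotation preserving all the data. The tangential parts of $\partial_v$ and $\partial_r$ are invariant multiples of $w$, so the divergence in (A.1) vanishes for both. Normalizing $l^v=1$, we find

$$
\theta^{(l)}=(\partial_v+G\,\partial_r)\ln\sqrt{\det h},\qquad \theta^{(l)}\big|_{V=2M}=\frac{\beta}{V}\frac{dM}{dv}. \tag{4.5}
$$

For constant $M$, the ellipsoids at $r_+$ are marginal, and $\partial_r\ln\det h=2/r+(2-\beta)V'/V>0$ there. In the non-extremal case $r$ decreases along both null normals just inside $r_+$, so those ellipsoids are trapped. With both rotation and accretion, the ellipsoids $V=2M(v)$ are not marginal, as found for $D=4$ in [18].

**The electric-field inequality.** Set $\tilde r^2=r^2-2r/\mu$, and suppose $\mu>2/r$. By (4.1), $\partial_r\gamma_r-\mu\gamma_r=-\mu\gamma_{\tilde r}$. Equation (3.6) with constant $U$ then gives

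$$
C_\mu=\mu\,\Phi_c(\tilde r,\vec\omega). \tag{4.6}
$$

For $m=M$ and $r=r_+$, the limit $\mu\to\infty$ is uniform in $\vec\omega$:

$$
E+\mu\Phi-C_\mu\ \to\ \partial_r(\Phi_c-\Phi)=2\kappa_H\Phi_c\ge2\kappa_H .
$$

Here $\kappa_H=V'/2V$ is the surface gravity. So for every non-extremal Myers-Perry black hole, (3.9) holds in a thin slab with any $\kappa<\kappa_H$. The hypotheses of Result 3 persist for every $m(v,r,\vec\omega)$ with $m-M$ and $\partial_rm$ uniformly small. Time and angular derivatives are unrestricted.

Some such hypothesis is necessary. At extremality, $U=r_++\delta$ has $\Phi_U-\Phi=O(\delta^2)$, so no bound of the form (3.11) can hold.

The allowed deformations need not be infinitesimal. Take $D=4$ and $m=m(v,\vec\omega)$, with polar angle $\vartheta$. Put $\Sigma=r^2+a^2\cos^2\vartheta$, $\Delta=r^2+a^2-2mr$ and $\rho=2r/\Sigma$. Then (4.6) gives

$$
\Sigma\,(E+\mu\Phi-C_\mu)=\partial_r\Delta-(\mu+\rho)\Delta-\frac{\rho^2a^2\sin^2\vartheta}{\mu-\rho}.
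$$

For $\mu=3/r$ the right side increases with $m$. If $m\ge M$ and $r\ge r_+(M)$, using $\rho\le2/r$ bounds it below by $-(3r^2-8Mr+9a^2)/r$.

This quadratic equals $6a^2-2Mr$ at $r_+(M)$ and $6a^2-\frac45Mr$ at $r_+(\frac65M)$. Both values are negative for $|a|\le M/2$, so it is negative in between. Result 3 thus covers every smooth profile with $M\le m\le\frac65M$ at these spins.

### 4.3 Accreting Myers-Perry black holes

Let $m=M(v)$ be any smooth function with values in $[M_1,M_2]$, where $V=2M_1$ has a largest root $r_1>0$. Choose $r_2$ beyond the largest root of $V=2M_2$. For $D=4$ this is the Kerr-Vaidya metric, whose null-surface equation is known (see [19] for the outgoing version). Result 2 lets us control the solution that is the event horizon.

For a parameter $a$, let $G_a$ be (4.4) with $\beta$ replaced by $\beta_a=a^2/(r^2+a^2)$. Consider

$$
\frac{dU}{dv}=G_a(v,U). \tag{4.7}
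$$

We have $G_a\le0$ at $r_1$ and $G_a>0$ at $r_2$. Solutions evolved backward from $U(T)=r_2$ therefore stay in the slab and decrease, as $T\to\infty$, to a solution $U_a$. Every solution starting above $U_a$ reaches $r_2$ at finite $v$.

Let $a_{\max}$ and $a_{\min}$ be the largest and smallest moduli of the eigenvalues of $\mathbf a$. We claim that

$$
U_{a_{\max}}(v)\le R(v,\vec\omega)\le U_{a_{\min}}(v), \tag{4.8}
$$

with equality on the left when $\vec\omega$ lies in the eigenspace $P$ of $-\mathbf a^2$ belonging to $a_{\max}^2$.

For a solution of (4.7), equation (4.3) gives $\Phi_U-\Phi=\Phi_c(\beta-\beta_a)U'^2$. Since $\beta\le\beta_{a_{\max}}$, the function $U_{a_{\max}}$ is a barrier. This proves the lower bound.

Next take $a=a_{\min}$ and a solution $U$ above $U_a$. Now $\Phi_U\ge\Phi$. By (3.6), the lift of an integral curve of $Y_U$ that starts on the graph stays on or above it. Since $U'\le1$, this curve has $\dot v=1+(\Phi_c-1)(1-U')\ge1$. The lift therefore reaches $r_2$, which proves the upper bound.

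Finally, take $a=a_{\max}$ and $\vec\omega\in P$, where $\Phi_U=\Phi$. The vectors $\vec x$, $\vec k$ and $\vec\nabla r$ all lie in $P$, so the flow of $Y_U$ preserves $P$. The same escape argument gives $R\le U_{a_{\max}}$ there.

Thus (4.7) gives the exact equatorial radius of the Kerr-Vaidya event horizon for any accretion history of this kind. In odd dimensions with equal spins, it gives the whole horizon.

## 5 Discussion

We have obtained two flat-space procedures. To test a surface for trapping, evaluate (3.1) or (3.2). To find the event horizon, take the largest bounded hypersurface on which the zeroth copy is at least the critical value $\Phi_U$. When (3.9) holds, any initial guess in the slab converges to this hypersurface, and the mismatch $\Phi-\Phi_U$ bounds the error of a smooth guess.

The tension noted in [2], between a local map and a teleological horizon, is quantified by (3.12). The future enters through exponentially damped Wilson lines of the single copy. Near a non-extremal Myers-Perry black hole, the damping rate can be taken arbitrarily close to the surface gravity.

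Our assumptions have limits. We take $\Phi\ge0$ and work in Kerr-Schild gauge, and Results 2 and 3 need an ingoing congruence without caustics in $\mathcal M$. We prove only Lipschitz regularity of the horizon, and we do not claim that (3.9) is the weakest possible condition. Extending the construction to the Weyl double copy, where no preferred ray space is given, remains open.

## A Calculation of the expansions

For any vector $Z$, Cartan's formula gives $(\mathcal L_ZA)_\nu=Z^\mu F_{\mu\nu}+\partial_\nu(A\cdot Z)$. Also,

$$
\mathcal L_Z(\Phi\,k\otimes k)=\mathcal L_ZA\otimes k+k\otimes\mathcal L_ZA-(Z\cdot\partial\Phi)\,k\otimes k .
$$

Tracing $\frac12\mathcal L_Zg$ over $\mathcal S$, we obtain

$$
\begin{aligned}
\mathcal L_Z\ln\sqrt{\det h}&=h^{ab}\partial_aZ\cdot\partial_bx+Z^\mu F_{\mu\nu}j^\nu+j^a\partial_a(A\cdot Z)-\tfrac12j^ak_a\,Z\cdot\partial\Phi\\
&=\mathcal K_\mu Z^\mu+\mathcal D_a\!\left[h^{ab}g(Z,\partial_bx)\right].
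\end{aligned}\tag{A.1}
$$

The second line uses $h^{ab}g(Z,\partial_bx)=h^{ab}Z\cdot\partial_bx+j^aA\cdot Z$. For normal $Z$ the divergence vanishes, which proves (3.1). For tangent $Z$ it equals the left side, so $\mathcal K$ annihilates tangent vectors.

Now let $\mathcal S$ be $\eta$-spacelike of codimension two. Write $k=w+\bar\alpha\,l^{(0)}+\alpha\,n^{(0)}$. Nullness gives $w^2=2\alpha\bar\alpha$, so $c\bar\alpha=\alpha(W-1)/(W+1)$. The conormal $p=l^{(0)}-c\,n^{(0)}$ then obeys

$$
k\cdot p=-\frac{2\alpha}{1+W},\qquad g^{\mu\nu}p_\mu p_\nu=2c-\Phi(k\cdot p)^2=0,\qquad g^{\mu\nu}p_\nu=WL^\mu+\frac{2\alpha\Phi}{1+W}w^\mu .
$$

Since $l=p/W$ and $\mathcal K$ annihilates $w$, we have $\theta^{(l)}=\mathcal K_\mu L^\mu$. The remaining ingredients are

$$
h^{ab}=\mathring h^{ab}-\frac{\Phi w^aw^b}{W^2},\qquad j^a=\frac{w^a}{W^2},\qquad \mathcal D_aj^a=\frac1W\mathring{\mathcal D}_a\!\left(\frac{w^a}{W}\right),
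$$

$$
-L\cdot\mathcal D^2x=h^{ab}\mathring K_{ab},\qquad A\cdot L=-\frac{2\alpha W\Phi}{1+W}.
$$

Substituting them in (3.1) gives (3.2).

## B Construction of the event horizon

Along a fixed path, (3.4) is a scalar ODE that is locally Lipschitz in $r$. We use the usual comparison principle: solutions do not cross, and they stay on the appropriate side of sub- and supersolutions.

**Escape from large radius.** Consider the $g$-null vector field $l^{(0)}+\frac12\Phi k$ built from $H=dr$. By (3.6) and (A2), its integral curves have $\dot r\ge\epsilon/2$ for $r\ge r_2$. If a maximal such curve stayed in a slab, its parameter would be bounded. By (A1) it would then stay in a compact set and could be continued, a contradiction. So $r$ is unbounded along it. It follows that $\{r\ge r_2\}\subset\mathcal E$, and that $\mathcal E$ does not depend on $r_2$.

**Part (a).** If a lift reaches $r_2$, its initial point lies in $J^-(\mathcal E)=\mathcal E$. Conversely, suppose a timelike curve reaches $r_2$. It obeys $\dot r<\Lambda$, so the lift of its projection from the same initial point stays above it and also reaches $r_2$.

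The set $\mathcal E$ is open. Since $-\partial_r$ is future causal, $\mathcal E$ contains with each point all points of the same ray at larger $r$. Hence $\mathcal E=\{r>R(y)\}$. Increasing $\Phi$ decreases $\Lambda$, so monotonicity follows by comparison.

**Part (b).** Let $U$ be a barrier, and enlarge $r_2$ so that $U<r_2$. By (3.6), at almost every $y$ the covector $p=dU$ satisfies

$$
p(Y)\ge\Lambda(U(y),y,Y)\qquad\text{for all $Y$ with }\sigma(Y)=1 .
$$

This condition is preserved by limits and by convex combinations. It therefore holds at every $y$ for every element of the Clarke generalized gradient of $U$, which is the convex hull of such limits.

Along a path, the derivative of $U(y(s))$ equals $p(\dot y)$ for some such $p$, for almost every $s$ [20]. So $U(y(s))$ is a supersolution of (3.4). A lift starting on or below the graph stays on or below it, and never reaches $r_2$. Thus $U\le R$.

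**Part (c).** If a barrier exists, (b) shows that $R$ is locally bounded away from $r_0$. Conversely, assume this bound. Then every ray enters the interior of $\mathcal B$ at small $r$.

The horizon is disjoint from $\{r\ge r_2\}$, so its generators are future inextendible. Wherever the horizon is differentiable, its tangent plane contains a generator and no timelike vector. The plane is therefore null, with the generator as its normal.

Fix $p=(R(y),y)\in\partial\mathcal E$. Near $p$, the generator directions stay away from the direction of $k$. Otherwise a limit of generators would put the whole future ray through $p$ in the closed set $\partial\mathcal E$, although this ray enters the interior of $\mathcal B$.

Choose local coordinates $(z^0,\vec z)$ with $\partial_0$ future timelike. Near $p$ we have $\mathcal E=\{\psi<0\}$, where $\psi=z^0-T(\vec z)$ and $T$ is Lipschitz. By the preceding paragraph, $d\psi(k)$ is bounded below by a positive constant almost everywhere in a small neighborhood of $p$.

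Hence $\psi$ decreases in $r$ at a uniform rate along almost every ray, and by continuity along every ray. Its zero set is therefore a Lipschitz graph over $N$. By (a), this is the graph of $R$. Where $R$ is differentiable its normal is $g$-null, which is (3.8). So $R$ is a barrier, and by (b) it is the largest.

## C Proof of the estimates

In the variable $u$, the lift equation is $\dot u=u'\Lambda$. Since $E=-\partial_r\Phi$, condition (3.9) gives

$$
\frac{\partial(u'\Lambda)}{\partial u}=\partial_r\Lambda-\mu\Lambda=\tfrac12\left[E+\mu\Phi-(\partial_r\gamma_r-\mu\gamma_r)(Y,Y)\right]\ge\kappa \tag{C.1}
$$

throughout the slab, for every $Y$ with $\sigma(Y)=1$. Two lifts of one path therefore separate in $u$ at least as fast as $e^{\kappa s}$ while they remain in the slab. Since $r_1$ is a barrier, a lift that falls to $r_1$ never rises above it again. Also $r_1\le R<r_2$.

**Part (a).** Call $r$ *successful* for $U$ if it belongs to the set defining $(\mathsf T_sU)(y)$. By Result 2(a), $r$ is successful for $R$ exactly when $r>R(y)$. Hence $\mathsf T_sR=R$.

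Let $r$ be successful for $U$. The corresponding lift stays in the slab until it succeeds. Put $\delta=e^{-\kappa s}d(U,\tilde U)$. If $u(r)+\delta<u(r_2)$, lift the same path from $u(r)+\delta$. By (C.1), the new lift either reaches $r_2$ by parameter $s$, or ends strictly above the graph of $\tilde U$. So

$$
u\big((\mathsf T_s\tilde U)(y)\big)\le u(r)+\delta .
$$

This also holds trivially if $u(r)+\delta\ge u(r_2)$. Taking the infimum over $r$ and exchanging $U$ with $\tilde U$ gives $d(\mathsf T_sU,\mathsf T_s\tilde U)\le e^{-\kappa s}d(U,\tilde U)$. Setting $\tilde U=R$ proves (3.10).

**Part (b).** Let $\delta$ be the right side of (3.11), assumed finite. Along a lift put $z=u(r)-u(U(y))$. Then

$$
\dot z=\left[(u'\Lambda)\big|_r-(u'\Lambda)\big|_U\right]+u'(U)\left[\Lambda\big|_U-dU(\dot y)\right].
$$

If $z<-\delta$, then (C.1) and (3.6) give $\dot z\le\kappa(z+\delta)<0$ for every path. No lift from such a point of the slab reaches $r_2$, where $z\ge0$. Hence $u(R)\ge u(U)-\delta$.

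If $z>\delta$, choose an integral curve of the continuous field $Y_U$. Then $\dot z\ge\kappa(z-\delta)$. Since $z$ is bounded in the slab, the lift can remain there only for a bounded parameter interval. By (A1) it stays in a compact set during that interval, so the path can be continued until the lift reaches $r_2$. Hence $u(R)\le u(U)+\delta$.

**Part (c).** Let $r(s)$ and $\tilde r(s)$ be lifts of one path for $\Phi$ and $\tilde\Phi$, and put $z=u(r)-u(\tilde r)$. While both are in the slab and $z\ne0$, (C.1) gives

$$
\frac{d}{ds}\left(e^{-\kappa s}|z|\right)\ge-\tfrac12e^{-\kappa s}\,u'\,|\tilde\Phi-\Phi| .
$$

The right side is evaluated on the second lift. That lift is $\eta$-causal, and along it $|\tilde\Phi-\Phi|=|(\tilde A-A)\cdot\dot x|$. If $|z(0)|$ exceeds the right side of (3.12), then $z$ cannot vanish in the slab.

Suppose (3.12) fails at $y$. Start the lift for the field with the larger horizon radius on its horizon. Start the other lift slightly above its own horizon, keeping $|z(0)|$ greater than the bound, and choose a path along which it reaches $r_2$. The first lift stays above the second, so it reaches $r_2$ as well. This is impossible, because it starts in its own black hole region.
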